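# The Ground State of a Landau–Ginzburg Holographic Superconductor: A Filled Dome and a Neutral Horizon

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the holographic superconductor with non-linear electrodynamic couplings and a quartic interaction $\lambda|\varphi|^4$. Kim and Seo found numerically that its dome fills with hairy black holes at large $\lambda$, and proposed a critical point at the bottom of the dome. We treat the fully backreacted equations analytically. We prove that the dome is filled at every $T>0$ in an explicit range of densities, which includes all densities for $\lambda\ge1400$. We then determine the limit $T\to0$ for every $\lambda\ge2$ and all densities $\mathcal Q/\kappa^2<0.304$. The horizon loses its charge as $T^\alpha$, with $\alpha$ known in closed form, and the ground state is a domain wall ending on a neutral AdS$_2\times\mathbb R^2$ of finite entropy. The horizon scalar tends to $\sqrt{1/(2\lambda)}$ rather than $\sqrt{5/(4\lambda)}$, so the proposed critical point is not a zero-temperature state. At large $\lambda$ we solve the crossover. The critical point is replaced by a ridge running to exponentially low temperature, on which the horizon scalar exceeds $\sqrt{5/(4\lambda)}$.

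## 1 Introduction

A holographic superconductor is a charged black brane that grows scalar hair when it is cooled [1,2]. At low temperature the instability can be traced to the Breitenlohner–Freedman (BF) bound of the AdS$_2$ throat. Linear axions of strength $\kappa$ relax momentum without spoiling homogeneity [3], and were combined with the condensate in Refs. [4,5]. If the scalar mass also depends on the field strength, the condensed phase forms a dome in the plane of $\mathcal Q/\kappa^2$ and $T/\kappa$. Part of that dome, however, contains no asymptotically AdS hairy solution [6].

Kim and Seo [7] added a quartic coupling to this model. They traced the hole in the dome to a wall at which the electric response saturates, and found numerically that the hole closes at $\lambda_c\simeq26.9$. In the filled dome they identified a critical point at $\mathcal Q/\kappa^2\simeq0.197$ and $T\to0$. There the horizon field is $E_h\simeq1$, and the horizon scalar takes its largest value, $\phi_h=\sqrt{5/(4\lambda)}$, the deepest minimum of the horizon potential. They did not construct the zero-temperature solutions, and expected an infrared of the kind found in Ref. [8].

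Several related results are known. Without axions the ground states have vanishing entropy [8,9], and regular extremal horizons obstruct charged hair [10]. A neutral scalar can instead settle at a minimum of its potential in a new AdS$_2$ throat [11]. A probe superfluid on an extremal axion brane was recently solved at special couplings [12]. Weakly backreacting charged matter is known to drain an AdS$_2$ throat at exponentially low energies [13,14], and weakly irrelevant deformations of a throat give anomalous powers of $T$ [15]. The rigorous construction of holographic superconductors in Ref. [16] produces families bifurcating from the Reissner–Nordström (RN) black hole. We know of no result that follows a backreacted branch down to $T=0$.

In this work we do so for the model of Ref. [7], and obtain three results.

1. The dome is filled at all $T>0$ in an explicit range of couplings and densities. In particular $\lambda_c$ is finite.
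2. As $T\to0$ the horizon becomes neutral and the entropy tends to a nonzero constant, independent of the density. The field falls as $E_h\sim T^\alpha$, with $\alpha\simeq0.0100$ at $\lambda=30$.
3. At large $\lambda$ the horizon field sweeps slowly through all values below its RN value. The maximum of $\phi_h$ is therefore a ridge at $T>0$.

No equation is integrated numerically. Every number that is not quoted from Ref. [7] is the value of an explicit formula.

Section 2 sets up the model and derives a priori bounds. Section 3 fills the dome. Section 4 constructs the ground state and revisits the critical point, and section 5 lists what remains open. Appendices A and B prove two lemmas.

## 2 The holographic superconductor in proper distance

### 2.1 Action and equations of motion

With $16\pi G=L=1$ the action of Ref. [7] is

$$
S=\int d^4x\sqrt{-g}\Big[R+6-\tfrac12\sum_i(\partial\chi^i)^2-\tfrac14F^2-|D\varphi|^2-m^2|\varphi|^2-\lambda|\varphi|^4-\tfrac14|\varphi|^2\big(\gamma_2F^2+\gamma_4(F^2)^2\big)\Big].
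$$

We use the same parameters, $m^2=-1$, $q=1$, $\gamma_2=6$ and $\gamma_4=3/2$, and assume $\lambda\ge2$ throughout. The ansatz is

$$
g=-N^2dt^2+ds^2+a^2(dx^2+dy^2),\qquad \chi^i=\kappa x^i,\qquad A=A_t\,dt,\qquad\varphi=\phi .
$$

All functions depend on the proper distance $s$ from the horizon, and a dot denotes $d/ds$. In the notation of Ref. [7], $a=r$, $\dot a^2=U$ and $N^2=Ue^{2W}$. We define

$$
K=\frac{\dot N}{N},\quad H=\frac{\dot a}{a},\quad\Sigma=K+2H,\quad E=\frac{\dot A_t}{N},\quad B=\frac{A_t}{N},\quad k=\frac{\kappa^2}{a^2}.
$$

The matter enters through

$$
\begin{gathered}
M=-\tfrac52+\tfrac32(E^2-1)^2,\qquad \mathcal L=\tfrac12E^2-M\phi^2-\lambda\phi^4,\qquad V=\lambda\phi^4-\phi^2,\\
c=1+6\phi^2,\qquad D=\partial_E\mathcal L=(c-6\phi^2E^2)E,\qquad\rho=ED-\mathcal L,\qquad X=\dot\phi^2+\phi^2B^2 .
\end{gathered}
$$

The equations of motion are

$$
\ddot\phi+\Sigma\dot\phi=P\phi,\qquad P\equiv M-B^2+2\lambda\phi^2, \tag{1}
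$$

$$
\dot D+2HD=2\phi^2B,\qquad\dot B+KB=E,\qquad\dot k=-2Hk, \tag{2}
$$

$$
\dot K+\Sigma K=3+\tfrac12\mathcal L+\phi^2B^2,\qquad\dot H+\Sigma H=3-\tfrac12(\rho+k), \tag{3}
$$

$$
2KH+H^2=3-\tfrac12(\rho+k-X). \tag{4}
$$

The wall is the field $E_{\rm sat}=\sqrt{c/(18\phi^2)}$ at which $\partial_ED=0$. The displacement there is

$$
D_{\rm sat}^2=\frac{2}{81}\frac{(1+6\phi^2)^3}{\phi^2}. \tag{5}
$$

As in Ref. [7], we consider black holes with $|E|\le E_{\rm sat}$. On this branch $E$ is a continuous function of $(D,\phi)$. From $\mathcal L=\int D\,dE-V$ and $\rho=\int E\,dD+V$ we have

$$
\tfrac23\le\frac DE\le c,\qquad\mathcal L\ge-V,\qquad V+\frac{D^2}{2c}\le\rho\le V+ED. \tag{6}
$$

### 2.2 Condensed solutions and the dome

A regular horizon is specified by $(\phi_h,E_h,k_h)$. Time is normalized by $N/a\to1$ at the AdS$_4$ boundary, so that $\dot N(0)=2\pi T$. We write

$$
\theta=\frac T\kappa,\qquad\nu=\frac{\mathcal Q}{\kappa^2},\qquad\hat N=\frac{N}{2\pi T},\qquad\psi=\sqrt{2\lambda}\,\phi,\qquad n=\frac Dk .
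$$

The function $n$ is the charge enclosed within $s$, in units of $\kappa^2$. It obeys $\dot n=2\phi^2B/k$ and tends to $\nu$. We take $\nu\ge0$. By (2), $B$ and $D$ keep the sign of $E_h$, so they are non-negative and $n$ is non-decreasing. The entropy density is $\mathcal S=4\pi\kappa^2/k_h$.

A *condensed solution* is a source free black hole with $T>0$ and $\phi>0$ everywhere. This is the nodeless branch that starts at the onset curve.

One number detects both the source and the nodes. Let $u$ be the regular solution of $\ddot u+\Sigma\dot u=Pu$ with $u(0)=1$, so that $\phi=\phi_hu$. With $\Delta_\pm=(3\pm\sqrt5)/2$, set

$$
j=\inf_{s\ge0}\,e^{\Delta_-s}u(s). \tag{7}
$$

Since $u$ has no double zero, $j<0$ when $u$ has a node. Likewise $j=0$ exactly when $u$ is positive and source free. By Sturm's theorem, the dome is the set of $(\nu,\theta)$ at which the RN black hole has $j<0$.

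An extremal RN throat with field $E$ has $k=6-E^2/2$, $K=K_E$, $B=E/K_E$, $n=n_E$ and $P=-G(E)$, where

$$
K_E^2=3+\frac{E^2}4,\qquad n_E=\frac{2E}{12-E^2},\qquad G(E)=\frac{E^2}{K_E^2}-M(E). \tag{8}
$$

In this throat $u$ oscillates when $G>K_E^2/4$, which is the BF criterion of Ref. [6]. The difference $G-K_E^2/4$ is concave in $E^2$, positive at $E=0$, and vanishes at $E^2\simeq2.221$. The criterion therefore holds for

$$
0\le n_E<\nu_{\rm BF}\simeq0.3048 .
$$

Each density $\nu<\nu_{\rm BF}$ lies in the dome at all sufficiently low temperatures.

### 2.3 A priori bounds

Every source free black hole, with or without nodes, satisfies

$$
\begin{gathered}
0<H<K,\qquad k<k_*\equiv6+\frac1{4\lambda},\qquad B^2<3,\qquad\psi^2<\tfrac{11}2,\\
K>\tfrac34,\qquad D\le\nu k,\qquad B\le2k_*n .
\end{gathered} \tag{9}
$$

These bounds do not depend on the temperature. They follow from two consequences of (2)–(4),

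$$
\frac{d}{ds}\frac{\dot a}{N}=-\frac{aX}{2N},\qquad\frac d{ds}\Big[Na^2(2K-2H-BD)\Big]=\kappa^2N. \tag{10}
$$

At $\kappa=0$ the second is the conservation of the scaling charge used in Ref. [8].

By the first identity $\dot a/N$ decreases to one, so $\dot a\ge N$ and $H>0$. At the horizon $2KH\to\tau\equiv3-\frac12(k_h+\rho_h)$, and integration gives

$$
\tau a_h=4\pi T\,\frac{\dot a}{N}(s)+\int_0^s\frac{aX}{\hat N}\,ds'. \tag{11}
$$

Hence $\tau>0$. Since $\rho\ge-1/(4\lambda)$, we obtain $k\le k_h<k_*$.

The bracket in the second identity is positive at the horizon, so it is positive everywhere. This gives $K>H$ and $2K>BD$. Now $B$ vanishes at both ends, and at its maximum $K=E/B$. Therefore $B^2<2E/D\le3$.

At the maximum of $\phi^2$, (1) requires $P\le0$, so $\psi^2\le B^2-M<11/2$. It follows that $V<77/(16\lambda)\le77/32$. Then (3) gives $\dot K>3-\frac{77}{64}-3K^2$, which is positive at $K=3/4$. Since $K$ starts at $+\infty$, it stays above $3/4$.

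Finally, $D\le\nu k$ is the statement $n\le\nu$. The last bound follows from $\dot B\le\frac32k_*n-\frac34B$, because $n$ is non-decreasing.

### 2.4 Two types of limits

The following lemmas are proved in the appendices.

**Lemma 1.** *Given $\bar\nu$, there is an $\epsilon>0$, independent of $\lambda$, such that the following holds for $\nu\le\bar\nu$. A condensed solution has $k_h>\epsilon$. If $k(s_1)\le\epsilon$, it has $\dot\phi/\phi<-1$ for $s\ge s_1+2$. An RN black hole with $k_h\le\epsilon$ has $j>0$.*

Now take a sequence of condensed solutions with $\nu_i\le\bar\nu$ and $\lambda_i\to\lambda\in[2,\infty]$. Choose base points with either $s_i=0$, or $s_i\to\infty$ and $k(s_i)\ge1$. Shift $s_i$ to the origin, and write $Y=(\psi,\dot\psi,B,D,k,K,H)$.

**Lemma 2.** *A subsequence of the $Y_i$ converges locally uniformly to a solution, on the half line if $s_i=0$ and on the whole line otherwise.*

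*(a) If $k\to0$ along the limit, the limit is source free and asymptotically AdS$_4$, with charge $\lim\nu_i$. For $s>0$, $N_i(s)/\kappa$ has a finite positive limit.*

*(b) If $k\not\to0$ and $\bar\nu<\nu_{\rm BF}$, the limit is an AdS$_2\times\mathbb R^2$ throat with $H=0$ and constant $E$. For finite $\lambda$ it has*

$$
E=B=0,\qquad\psi=1,\qquad k=k_*,\qquad K=K_*\ \text{ or }\ K_*\coth K_*s,\qquad K_*^2\equiv\frac{k_*}2. \tag{12}
$$

*For $\lambda=\infty$ it is the throat (8), with $\psi^2=G(E)$, on the whole line. On the half line it is the corresponding AdS$_2$ black hole, with $\psi^2\to G(E)$.*

## 3 The filled dome

By (5), $D_{\rm sat}$ decreases with $\phi^2$ until it reaches its minimum value, one, at $\phi^2=1/12$. Since $\phi^2<11/(4\lambda)$, we have $D_{\rm sat}\ge d(\lambda)$, where

$$
d=1\quad(\lambda\le33),\qquad d^2=\frac{8\lambda}{891}\Big(1+\frac{33}{2\lambda}\Big)^3\quad(\lambda\ge33).
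$$

**Result 1.** *Suppose that $\nu<d(\lambda)/k_*$ or that $\lambda\ge1400$. Then no source free black hole of density $\nu$ reaches the wall, and every point $(\nu,\theta)$ of the dome with $\theta>0$ carries a condensed solution.*

| coupling | densities at which the dome is filled |
|---|---|
| $\lambda\ge2$ | $\nu\le0.163$ |
| $\lambda\ge30$ | $\nu\le0.166$ |
| $\lambda\ge100$ | $\nu\le0.198$, including the proposed critical density |
| $\lambda\ge330$ | $\nu\le0.308$, including the whole BF window |
| $\lambda\ge1400$ | all $\nu$ |

*Table 1. Ranges covered by Result 1.*

### 3.1 The wall is out of reach

In the first case $D\le\nu k_*<d$ by (9).

In the second case we use the equation for $H$, which integrates to

$$
\int_0^sNa^2(6-\rho-k)\,ds'=2Na^2H>0 .
$$

Let $\langle\cdot\rangle$ be the average over $[0,s]$ with weight $Na^2$, and put $y=11/(4\lambda)$. Then $\langle\rho\rangle<6$, and (6) gives $\langle D\rangle^2\le2(1+6y)k_*$.

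The weight grows at the rate $\Sigma>3/4$, so $\langle s-s'\rangle\le4/3$. Also $\dot D\le2\sqrt3\,y$ by (2). Averaging $D(s)\le D(s')+2\sqrt3\,y\,(s-s')$ gives

$$
D\le\sqrt{2(1+6y)k_*}+\frac{8y}{\sqrt3}.
$$

For $\lambda\ge1400$ the right side is below $3.5$, while $d^2>12.5$. In both cases the distance from the wall is uniform in $T$.

### 3.2 A solution at every point

We use a degree argument of the kind introduced by Rabinowitz [17]. Let $\Omega\subset\mathbb R^3$ be the set of horizon data, with $k_h>0$ and either sign of $\phi_h$ and $E_h$, whose flow stays strictly below the wall and reaches AdS$_4$.

By Appendix A, $\Omega$ is open and $j$ and $\theta$ are continuous on it. The density $\nu$ is continuous on the relatively closed subset of source free data. It can diverge in the presence of a source, so elsewhere we replace it by any continuous extension, which exists by Tietze's theorem.

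Fix a point $(\nu_0,\theta_0)$ of the dome. For $\vartheta\in[\theta_0,\theta_1]$ define

$$
\Phi_\vartheta(\phi_h,E_h,k_h)=(\phi_h\,j,\ \nu-\nu_0,\ \theta-\vartheta).
$$

Its zeros with $\phi_h\ne0$ are condensed solutions, up to the sign of $\phi$. On the plane $\phi_h=0$,

$$
\nu=\frac{E_h}{k_h},\qquad4\pi\theta=\frac{3-k_h/2-E_h^2/4}{\sqrt{k_h}} .
$$

This is a diffeomorphism onto the half plane $\theta>0$, so there is exactly one RN zero. If $j\ne0$ there, that zero is isolated, and its index is $\operatorname{sgn}j$ up to a fixed overall sign.

The set of all zeros is compact in $\Omega\times[\theta_0,\theta_1]$. The RN zeros form a compact arc. For the others, $\dot a\ge N$ gives $d(k^{-1/2})/ds\ge2\pi\theta_0\hat N$, with $\hat N$ increasing. Any limit of them based at the horizon therefore has $k\to0$. It reaches AdS$_4$ by Lemma 2(a), and it avoids the wall by section 3.1.

The Brouwer degree of $\Phi_\vartheta$ is thus independent of $\vartheta$. By (11), $4\pi\theta\sqrt{k_h}\le\tau\le k_*/2$, so for large $\theta_1$ every zero of $\Phi_{\theta_1}$ has $k_h\le\epsilon$. By Lemma 1 the only such zero is the RN black hole, and it has $j>0$.

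At $\theta_0$ the RN black hole has $j<0$, and hence the opposite index. Another zero must exist, which proves Result 1.

## 4 The ground state and the critical point

### 4.1 The horizon becomes neutral

We write $f\asymp g$ when $f/g$ stays between two positive constants.

**Result 2.** *Fix $\lambda\ge2$. Along any sequence of condensed solutions with $\theta\to0$ and $\nu\to\nu_0<\nu_{\rm BF}$,*

$$
\phi_h\to\frac1{\sqrt{2\lambda}},\qquad E_h\to0,\qquad\mathcal S\to\mathcal S_0=\frac{16\pi\lambda\,\kappa^2}{24\lambda+1}. \tag{13}
$$

*A subsequence converges to a source free domain wall of density $\nu_0$, running from the neutral throat (12) to AdS$_4$. If $\nu_0>0$, then*

$$
E_h\asymp\theta^{\alpha},\qquad\frac{\mathcal S-\mathcal S_0}{\kappa^2}\asymp\theta^{2\alpha},\qquad\alpha(\alpha+1)=\frac{8\lambda}{(\lambda+3)(24\lambda+1)},\quad\alpha>0. \tag{14}
$$

In the ranges of Result 1 such sequences exist, so there the ground state exists unconditionally. In the proof we pass to subsequences freely. This suffices, because (13) and (14) hold for a sequence if every subsequence has a further subsequence on which they hold.

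Consider first the limit based at the horizon. It cannot be of type (a), since $2\pi\theta=N(1)/(\kappa\hat N(1))$ would then have a positive limit. It is therefore the throat (12), which proves (13).

Define the end of the throat by $k(s_e)=1$. Then $s_e\to\infty$. Any limit based at points with $s_i\to\infty$ and $s_e-s_i\to\infty$ has $k\ge1$ everywhere, so it is the constant solution $Y_*$ of (12). Consequently, for every $\delta>0$ there is a length $b$ such that, far enough along the sequence,

$$
|Y-Y_*|<\delta\quad\text{on }[b,\,s_e-b]. \tag{15}
$$

The limit based at $s_e$ passes through $k=1$, so it is not a throat and must be of type (a). By (15) it tends to $Y_*$ as $s\to-\infty$. This is the domain wall. Its throat carries no flux, so the condensate carries the whole charge.

### 4.2 The approach to zero temperature

Linearizing (1)–(3) at $Y_*$ gives the following exponents, in units of $K_*$.

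- The metric sector $(k,H,K)$ has $1$, $-2$ and $-2$.
- The scalar has $\beta$ and $-1-\beta$, with $\beta(\beta+1)K_*^2=2$.
- The gauge sector obeys $\dot B=D/c_*-K_*B$ and $\dot D=B/\lambda$, with $c_*=1+3/\lambda$. It has $\alpha$ and $-1-\alpha$, with $\alpha(\alpha+1)K_*^2=1/(\lambda+3)$, as in (14).

None of the exponents vanishes, so $Y_*$ is hyperbolic. For small $\delta$, the standard estimate near a hyperbolic point improves (15) to

$$
|Y-Y_*|\le C\big(e^{-\eta s}+e^{-\eta(s_e-s)}\big)
$$

with some $\eta>0$. Hence $\int_b^{s_e-b}|Y-Y_*|\,ds$ stays bounded as $\theta\to0$.

It follows that $\hat N\asymp\sinh K_*s$ on $(0,s_e]$. Lemma 2(a) gives $N(s_e)\asymp\kappa$, and so

$$
\theta\asymp e^{-K_*s_e}. \tag{16}
$$

To follow the charge, set $w=B/D$. By (9), $0\le w\le2k_*$ on $[0,s_e]$, and (2) gives

$$
\dot w=\frac ED-(K-2H)w-2\phi^2w^2,\qquad\frac{\dot n}{n}=2\phi^2w. \tag{17}
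$$

At $Y_*$ the positive stationary value is $w_*=\lambda\alpha K_*$. The difference $w-w_*$ is damped at a rate of at least $K_*$, and is driven by terms of order $|Y-Y_*|$. Its absolute value therefore has a bounded integral, and $n(s)\asymp n(s_e)e^{-\alpha K_*(s_e-s)}$.

Moreover $n(s_e)\asymp1$. Otherwise, by (9), the domain wall would have $B=D=0$ at one point. By (2) they would then vanish everywhere, contrary to $\nu_0>0$. Using (16),

$$
D(s)\asymp\theta^\alpha h(s),\qquad h\equiv\cosh^\alpha K_*s,\qquad0\le s\le s_e .
$$

At $s=0$ this is the first relation in (14).

For the entropy we use

$$
k_*-k_h=2\tau+\Big(\rho_h+\frac1{4\lambda}\Big).
$$

Both terms are positive, and by (6) the second is at least $D_h^2/(2c_h)$. This gives the lower bound of order $\theta^{2\alpha}$.

For the upper bound, set $\sigma=\psi-1$. It obeys

$$
\ddot\sigma+\Sigma\dot\sigma-\psi(\psi+1)\sigma=(M+1-B^2)\psi=O(\theta^\alpha h).
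$$

On $[0,s_e-b]$ we eventually have $\psi(\psi+1)\ge3/2$ and $\Sigma\tanh K_*s\le2K_*$. The latter gives $\ddot h+\Sigma\dot h\le3\alpha K_*^2h\le\frac35h$. At the outer end $\theta^\alpha h\asymp1$. The maximum principle therefore gives $|\sigma|\le C\theta^\alpha h$, and with (6) we find $\rho_h+1/(4\lambda)=O(\theta^{2\alpha})$.

Integrating (1) and (2) from the horizon now gives $X\le C\min(s,1)^2\,\theta^{2\alpha}h^2$. We insert this in (11) at $s=s_e-b$, where $\dot a/N$ is bounded. Since $2\alpha<1$, the result is $\tau=O(\theta^{2\alpha})$. This completes the proof of Result 2.

The density $0.197$ lies below $\nu_{\rm BF}$. Condensed solutions approaching $(0.197,0)$ therefore have $2\lambda\phi_h^2\to1$ and $E_h\to0$, rather than the values $5/2$ and $1$ proposed in Ref. [7]. The horizon scalar does end at a minimum of the horizon potential, as argued there, but it is the minimum at zero field.

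At $\lambda=30$ the exponent is $\alpha\simeq0.0100$, so $\theta^\alpha$ halves only once in thirty decades of temperature. Over a few decades the horizon field is easily mistaken for a constant.

### 4.3 A ridge in place of the critical point

At large $\lambda$ the whole crossover can be solved. Let $\Psi(E)$ be the value of $\psi^2$ at $\xi=0$ for the positive solution, regular at $\xi=0$, of

$$
K_E^2(1-\xi)^2(\xi\psi')'=\Big(M(E)-\frac{E^2}{K_E^2}\,\xi+\psi^2\Big)\psi,\qquad\psi^2(1)=G(E). \tag{18}
$$

**Result 3.** *Fix $0<\nu<\nu_{\rm BF}$, and define $E_\nu$ by $n_{E_\nu}=\nu$. Let $\lambda\to\infty$ and $\theta\to0$ with $\lambda^{-1}\ln(1/\theta)\to\ell\in[0,\infty)$. Then the condensed solutions have $E_h\to E$ and $2\lambda\phi_h^2\to\Psi(E)$, where*

$$
\ell=\int_E^{E_\nu}\frac{(12+x^2)^2}{4\,(12-x^2)\,G(x)}\,\frac{dx}{x}. \tag{19}
$$

*Moreover $\Psi(E)\le G(E)$ and $\Psi(1)\ge2.59$.*

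The solutions exist by Result 1. As in section 4.1, the limit based at the horizon is a throat, and the limit based at $s_e$ is of type (a). The charge $n$ is constant along the latter, because $\dot n=\psi^2B/(\lambda k)$. Hence $n(s_e)\to\nu$ and $\ln\hat N(s_e)=\ln(1/\theta)+O(1)$.

By (17),

$$
\lambda\,\frac{d\ln n}{d\ln N}=\frac{\psi^2w}{K},
$$

and the right side is bounded on $[0,s_e]$. Every limit based far from both ends is a throat (8) with $\psi^2=G$. In such a throat the only bounded solution of $\dot w=1-K_Ew$ is $w=1/K_E$.

For any $\delta$, the right side is therefore within $\delta$ of $G/K_E^2>1/4$ on some interval $[b,s_e-b]$, with $E$ fixed by $n_E=n(s)$. The two end intervals change $\ln n$ only by $O(b/\lambda)$. Integrating and letting $\delta\to0$ gives $\ell=\lim\int_{n_h}^\nu(K_E^2/G)\,dn/n$. By (8), this is (19).

The limit at the horizon has $K=K_E\coth K_Es$ and $B=(E/K_E)\tanh(K_Es/2)$. In the variable $\xi=\tanh^2(K_Es/2)$, equation (1) becomes (18).

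It remains to compare solutions of (18). Let $f>0$ be a subsolution, meaning that its left side is at least its right side. Let $g>0$ be a supersolution with $f(1)\le g(1)$. The ratio $r=f/g$ obeys

$$
K_E^2(1-\xi)^2(\xi g^2r')'\ge fg\,(f^2-g^2).
$$

It therefore has no maximum above one, and $f\le g$. This shows that $\Psi$ is well defined. The constant supersolution $\sqrt G$ gives $\Psi\le G$.

At $E=1$ we have $K_E^2=13/4$, and we take $f=\sqrt{2.59}\,e^{0.03\xi}$. Then $(\xi f')'\ge0.03f$ and $f^2\le2.59+0.1602\,\xi$. So $f$ is a subsolution provided

$$
0.0975(1-\xi)^2+0.1474\,\xi-0.09=0.0975\,\xi^2-0.0476\,\xi+0.0075\ge0 .
$$

The discriminant is negative, so this holds. Since $f^2(1)<2.76<G(1)=73/26$, we conclude that $\Psi(1)\ge2.59$. This proves Result 3.

The deepest minimum of the horizon potential lies at $2\lambda\phi^2=5/2$. For every density $2/11<\nu<\nu_{\rm BF}$, (19) gives a temperature $T=\kappa\,e^{-\lambda\ell}$ at which $E_h\to1$. For large $\lambda$, $\phi_h$ there exceeds $\sqrt{5/(4\lambda)}$ by more than $1.7$ per cent, so that minimum is not the top of the family. The excess comes from the charge term, which vanishes on the horizon but acts throughout the throat.

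To leading order in $1/\lambda$, $\phi_h$ is constant along each curve of fixed $E$ in the $(\nu,\ell)$ plane. Its largest values therefore form a ridge, and on a linear temperature axis this ridge collapses onto $T=0$.

At temperatures that are low but not exponentially low, $\ell=0$ and $2\lambda\phi_h^2\to\Psi(E_\nu)$, which does not depend on $\lambda$. Its largest values require $G\ge2.59$. This implies $0.7<E_\nu^2<1.5$, and hence $0.148<\nu<0.234$. It agrees with the observation of Ref. [7] that the apparent maximum lies near $0.197$ and barely moves with $\lambda$.

## 5 Discussion

We have followed the condensed branch from the onset curve to zero temperature with full backreaction. The filled dome of Ref. [7] is confirmed at large $\lambda$, including temperatures far below any numerical resolution. At the bottom of the dome, however, no density in the BF window is singled out by the horizon. All of them end on the same neutral throat, with the same $\phi_h$ and the same entropy, and with the same exponent $\alpha$ when $\nu>0$.

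The infrared is neither the AdS$_4$ nor the Lifshitz geometry of Ref. [8]. The reason is the bound $k<k_*$: the axions keep the horizon from shrinking even after the condensate has removed its charge. The curvature invariants of the domain wall stay finite in the infrared. For $\nu>0$ the Ricci component along a radial null geodesic, $X/N^2\asymp N^{2\alpha-2}$, diverges there, as it does for the extremal horizons of Ref. [15].

The analysis has several limits.

- The bound $\lambda_c\le1400$ is far above the numerical value $26.9$.
- At $\lambda=30$ we prove existence at all temperatures only for $\nu\le0.166$. Between this density and $\nu_{\rm BF}$, Result 2 says that the branch either stops at $T>0$ or ends on the neutral throat. Both alternatives exclude the proposed critical point at $T=0$.
- We do not treat the limit $T\to0$ for $\nu\ge\nu_{\rm BF}$, or for solutions with nodes.
- We do not establish uniqueness or dynamical stability of the condensed solutions.

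## A The horizon and the asymptotic region

The system (1)–(3) for $Y$ is autonomous. It is smooth in $Y$ and in $1/\lambda\in[0,\frac12]$ below the wall, and continuous up to the wall.

Near the horizon we use its integral form,

$$
\begin{gathered}
\hat Na^2\dot\psi=\int_0^s\hat Na^2P\psi,\qquad\hat NB=\int_0^s\hat NE,\qquad\hat Na^2H=\int_0^s\hat Na^2\Big(3-\frac{\rho+k}2\Big),\\
a^2\frac{d\hat N}{ds}=a_h^2+\int_0^s\hat Na^2\Big(3+\frac{\mathcal L}2+\phi^2B^2\Big).
\end{gathered} \tag{20}
$$

For data below the wall, Picard iteration gives a unique solution that depends continuously on the data. The difference $\mathcal C$ of the two sides of (4) obeys $\dot{\mathcal C}=-2\Sigma\,\mathcal C$. It is bounded at the horizon, so it vanishes.

AdS$_4$ is the fixed point $Y=(0,0,0,0,0,1,1)$. Its exponents are $-\Delta_\pm$, $-1$, $-2$, $-2$, $-3$ and $-6$, so it is a sink. Its basin is open, and the convergence is exponential and locally uniform. In particular

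$$
\frac N\kappa=k^{-1/2}\exp\Big(-\int_s^\infty(K-H)\,ds'\Big)
$$

is a positive continuous function of $Y(s)$ and $1/\lambda$ on the basin. This makes $\theta$ continuous on $\Omega$.

The equations for $u$ and for $(B,D)$ can be read as linear equations with exponentially convergent coefficients. By Levinson's theorem [18], such equations have solutions asymptotic to the exponential solutions of their limits. Thus $B=O(e^{-s})$, and $e^{\Delta_-s}u$ converges locally uniformly in the data, so $j$ is continuous.

If the source vanishes, then $\dot u/u\to-\Delta_+$ and $\dot n=O(e^{(1-2\Delta_+)s})$, with a locally uniform constant. Hence $\nu$ is continuous on source free data.

*Proof of Lemma 1.* Where $k\le\epsilon$, (9) gives $E\le\frac32\bar\nu\epsilon$. Since $\Sigma^2-3(2KH+H^2)=(K-H)^2$, the constraint gives

$$
\Sigma^2\ge9-\tfrac32(k+\rho)\ge9-\tfrac{231}{64}-O(\epsilon)>(2.3)^2
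$$

for small $\epsilon$. From (2) and (9), $B\le\sqrt3\,e^{-3(s-s_1)/4}+2\bar\nu\epsilon$. Thus $3E^2+B^2<0.3$ for $s\ge s_1+2$. If $k_h\le\epsilon$, the same holds for all $s$, because $B(0)=0$.

The function $v=\dot u/u$ obeys

$$
\dot v=P-\Sigma v-v^2. \tag{21}
$$

In the region just described $P>-1.3$, so $\dot v>0$ whenever $v=-1$. Hence $v$ cannot cross $-1$ downward.

A condensed solution has $v\to-\Delta_+<-1$, so it has $v<-1$ throughout that region. Since $v(0)=0$, the region cannot contain the horizon, and $k_h>\epsilon$. For an RN black hole with $k_h\le\epsilon$ we have instead $v>-1$ everywhere. Then $u$ is positive and has a source, so $j>0$. ∎

## B Limits of condensed solutions

This appendix proves Lemma 2.

*Convergence.* By (9), the integrands in (20) are bounded multiples of their weights. Near the horizon $\dot\psi$, $B$, $H$ and $K-1/s$ are therefore uniformly $O(s)$. Away from it, $K$ is bounded because $\dot K+K^2\le C$, and $\dot\psi$ is bounded because $\Sigma>3/4$. The Arzelà–Ascoli theorem gives a convergent subsequence.

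The functions $u=\phi/\phi(s_i)$ converge as well. Indeed $v(s_i)$ is bounded, since otherwise (21) would blow up within unit distance and $\phi$ would have a zero. The limit $u$ is non-negative and nontrivial, and it solves a linear equation. It is therefore positive, even if $\psi$ vanishes in the limit.

*Case (a).* Lemma 1 gives $\dot u\le-u$ at large $s$, so $\psi\to0$. Also $D\le\bar\nu k\to0$, and then (1) and (2) give $\dot\psi\to0$ and $B\to0$. By (3),

$$
\frac{d}{ds}(K-H)+\Sigma(K-H)=\tfrac12(ED+k)+\phi^2B^2 ,
$$

so $K-H\to0$. Then (4) gives $H\to1$. The limit thus lies in the basin of AdS$_4$, and it is source free because $\Delta_-<1$. The statements about $\nu$ and $N$ follow from the continuity established in Appendix A.

*Case (b).* Now $k$ has a positive limit. Then $H$ is integrable with bounded derivative, so $H\to0$. The charge $n$ converges to a value of at most $\bar\nu$.

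First, $\psi$ cannot tend to zero. If it did, (2)–(4) would force the solution to approach a throat (8) with $n_E<\nu_{\rm BF}$. At large $s$, (21) would then give $\dot v\le-\delta-(v+\Sigma/2)^2$ for some $\delta>0$. So $v$ would diverge at finite $s$, contradicting $u>0$.

Suppose that $\lambda$ is finite and that $D>0$ somewhere. Then $E$ and $B$ are bounded below by positive constants at large $s$. Since $\dot n=2\phi^2B/k$ is integrable, so is $\psi^2$. This forces $\psi\to0$, which was just excluded. Hence $D=0$ identically, and $B=0$ by (9).

Suppose instead that $\lambda=\infty$. Then $X=0$ and $n$ is constant. By (10), $\dot a$ is a constant multiple of $N$. Since $N$ grows without bound while $a$ is bounded, $H=0$. So $k$ and $E$ are constant, and $\dot K+K^2=K_E^2$. On the half line this gives $K=K_E\coth K_Es$. On the whole line the bounded positive solution is $K=K_E$, and then $B=E/K_E$.

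For finite $\lambda$, and for $\lambda=\infty$ on the whole line, the scalar equation is now

$$
\ddot\psi+\Sigma\dot\psi=(\psi^2-G)\psi
$$

with constant $G$. In the first case $G=G(0)=1$. The quantity $\mathcal E=\dot\psi^2+G\psi^2-\frac12\psi^4$ obeys $\dot{\mathcal E}=-2\Sigma\dot\psi^2$. At each infinite end, $\psi$ therefore tends to $0$ or to $\sqrt G$.

At $+\infty$ the limit must be $\sqrt G$, where $\mathcal E=G^2/2$. At the other end, whether it is a horizon or $-\infty$, we have $\dot\psi=0$ and hence $\mathcal E\le G^2/2$. So $\mathcal E$ is constant and $\psi=\sqrt G$.

For finite $\lambda$ this gives $X=0$, and $H=0$ follows as before. Equations (3) and (4) then give (12). For $\lambda=\infty$ on the half line, we apply the whole-line argument to translates of the limit and obtain $\psi^2\to G(E)$. ∎
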